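\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{.1in}}{\hspace*{\fill}$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1}\hspace{.1in}}{\hspace*{\fill}$\Box$\medskip}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\ex}{{\rm Ex}}
\newcommand{\apex}{{\rm apex}}

\title{Random graphs with few disjoint cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Erd\H{o}s-P\'osa theorem, a graph without $k+1$ disjoint cycles can be
turned into a forest by deleting a number of vertices bounded in terms of $k$.
Kurauskas and McDiarmid proved that $k$ vertices are enough, except for an
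exponentially small fraction of such graphs on $\{1,\ldots,n\}$.
We give a short proof of their theorem which uses no probabilistic estimates.

The point is that the exceptional graphs are assembled from coloured trees
which avoid one fixed branch, and a single inequality for a generating function
shows that such trees are rare. With a little more work we find that the
exceptional fraction is $(0.799\ldots+o(1))^n$, for every fixed $k\geq 1$.
\end{abstract}
\bigskip

keywords: disjoint cycles, blocker, Erd\H{o}s-P\'osa theorem, coloured tree,
generating function, growth constant

\section{Introduction}\label{sec.intro}

A {\em blocker} in a graph $G$ is a set $B$ of vertices such that $G-B$ is a
forest. Erd\H{o}s and P\'osa~\cite{ep65} proved that there is a function $f$
such that every graph without $k+1$ (vertex-)disjoint cycles has a blocker with
at most $f(k)$ vertices.

We use the notation of Kurauskas and McDiarmid~\cite{km11}. The graphs without
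$k+1$ disjoint cycles form the class $\ex(k+1)C$, and the graphs which have a
blocker with at most $k$ vertices form its subclass $\apex^k\cf$. We write
\[
  \cd^k=\ex(k+1)C\setminus\apex^k\cf
\]
for the difference. The members of a class $\ca$ with vertex set
$\{1,\ldots,n\}$ form the set $\ca_n$. Our aim is a simple proof of the main
theorem of~\cite{km11}.

\begin{theorem}[Kurauskas and McDiarmid]\label{thm.main}
Let $k\geq 1$ be a fixed integer. Then, as $n\to\infty$,
\[
  |(\ex(k+1)C)_n|=(1+e^{-\Omega(n)})\,|(\apex^k\cf)_n|.
\]
\end{theorem}

The proof in~\cite{km11} first strengthens the Erd\H{o}s-P\'osa theorem to
obtain a `redundant' blocker $B$, and then treats $G-B$ as a random forest.
Two theorems of McDiarmid, Steger and Welsh~\cite{msw06} are applied to this
forest. A tail bound for its number of components disposes of the graphs in
which too many vertices of $B$ have large degree. The `appearances theorem'
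supplies linearly many pendant two-vertex paths, called spikes, and a Chernoff
bound shows that enough of these form triangles with vertices of $B$. The
outcome is compared with an asymptotic formula for $|(\apex^k\cf)_n|$.
Related work treats unlabelled graphs~\cite{kang11} and other excluded
minors~\cite{km14,k15}; we know of no earlier simplification of the proof for
cycles.

We use only the Erd\H{o}s-P\'osa theorem, Cayley's formula $m^{m-2}$ for the
number of trees on $m$ given vertices, and the exponential formula. To state the
last of these, recall that a family with $a_m$ structures on the label set
$\{1,\ldots,m\}$ has {\em exponential generating function} (egf)
$A(z)=\sum_m a_mz^m/m!$. The formula says that, if $a_0=0$, then sets of such
structures have egf $e^{A(z)}$; see~\cite[Chapter~II]{fs09}.

There are two short lemmas. A {\em $q$-coloured tree} is a rooted tree in which
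each vertex has one of $q$ given colours, with no restriction on adjacent
vertices. A {\em branch} of a rooted tree or forest is the subtree formed by a
vertex, its root, and all descendants of that vertex; in particular a rooted tree
is a branch of itself. A coloured tree is {\em $P$-free} if none of its branches
is isomorphic to $P$, where isomorphisms preserve root and colours.

\begin{lemma}\label{lem.trees}
For every $q$-coloured tree $P$, the egf of the $P$-free $q$-coloured trees has
radius of convergence greater than $1/(qe)$.
\end{lemma}

\begin{lemma}\label{lem.blocker}
Every graph $G\in\ex(k+1)C$ has a blocker $B$ with $|B|\leq f(k)+k$ such that,
for each component $T$ of $G-B$, at most $k$ vertices of $B$ have more than one
neighbour in $T$.
\end{lemma}

We prove both lemmas in full, but claim neither statement as new. Results like
Lemma~\ref{lem.trees} go back to Schwenk's work on limbs of
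trees~\cite{schwenk73}. Lemma~\ref{lem.blocker} is a weak form of the redundant
blocker theorem~\cite[Theorem~1.3]{km11}, which provides the same $k$ vertices
for all components. The weak form needs only the classical greedy argument for
packing and covering subtrees of a tree (see~\cite{gl70}), a refinement of which
is used in~\cite{km11}. We also take from~\cite{km11} the idea of building
triangles on spikes. Recording neighbourhoods in a blocker as colours, and
comparing radii of convergence, are devices used by Kurauskas~\cite{k15}.

The saving comes from two changes. First, we count each component of $G-B$ by
itself, together with its edges to $B$. Since $e^{A(z)}$ is finite whenever
$A(z)$ is, we need no control over the number of components or the degrees in
$B$, and no consistency between components. Second, a single copy of a suitable
coloured branch already shows that $G\notin\cd^k$, so there is no need to count
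spikes or triangles.

The same approach gives the exact exponential rate in Theorem~\ref{thm.main}.
The {\em growth constant} of a class $\ca$ is the limit of $(|\ca_n|/n!)^{1/n}$,
when this exists. Define $x\in(0,1)$ and $\gamma$ by
\begin{equation}\label{eqn.gamma}
  2x\,e^{x/(1-x)}=1,\qquad \gamma=e^x/x,
\end{equation}
so that $x=0.315\ldots$ and $\gamma=4.346\ldots$\,.

\begin{theorem}\label{thm.rate}
For each integer $k\geq 1$ the class $\cd^k$ has growth constant
$2^{k-1}\gamma$, and
\[
  |\cd^k_n|\,/\,|(\apex^k\cf)_n|=\left(\frac{\gamma}{2e}+o(1)\right)^n
  =(0.799\ldots+o(1))^n.
\]
\end{theorem}

For $k=1$ a more precise estimate is obtained in~\cite[Theorem~6.2]{km11}, from
the description by Dirac and Lov\'asz of the graphs without two disjoint cycles.
The behaviour of $\cd^k$ for $k\geq 2$ is raised as a question at the end of
that paper.

Sections~\ref{sec.trees} and~\ref{sec.blocker} contain the proofs of the two
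lemmas, and Section~\ref{sec.main} completes the proof of
Theorem~\ref{thm.main}. Theorem~\ref{thm.rate}, which plays no part in that
proof, is established in Section~\ref{sec.rate}. A few remarks close the paper.

\section{Counting coloured trees: proof of Lemma~\ref{lem.trees}}
\label{sec.trees}

\begin{proofof}{Lemma~\ref{lem.trees}}
Let $P$ have $p$ vertices, so that its labelled copies have egf $cz^p$ for some
$c>0$. For $N\geq p$, let the polynomial $Y_N$ be the egf of the $P$-free trees
with at most $N$ vertices. Deleting the root from such a tree, or from a copy of
$P$, leaves a set of such trees. As $P$ is not itself $P$-free, the exponential
formula gives
\begin{equation}\label{eqn.key}
  Y_N(z)+cz^p\;\leq\;qz\,e^{Y_N(z)}\qquad\mbox{for all }z\geq 0.
\end{equation}
The inequality $1+cz^p>qez$ holds on $[0,1/(qe)]$, and so by continuity on
$[0,z_0]$ for some $z_0>1/(qe)$ not depending on $N$. By~(\ref{eqn.key}), $Y_N$
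never takes the value $1$ on $[0,z_0]$. Since $Y_N(0)=0$, it follows that
$Y_N(z_0)<1$. Letting $N\to\infty$ shows that the egf of all $P$-free trees
converges at $z_0$.
\end{proofof}

\section{Choosing a blocker: proof of Lemma~\ref{lem.blocker}}
\label{sec.blocker}

\begin{proofof}{Lemma~\ref{lem.blocker}}
Take a blocker $Q$ with $|Q|\leq f(k)$, and root each component of the forest
$G-Q$. Call a subtree of this forest {\em rich} if at least $k+1$ vertices of
$Q$ each have two or more neighbours in it. There are no $k+1$ disjoint rich
subtrees: we could assign distinct such vertices to them, and so obtain $k+1$
disjoint cycles.

As long as what remains of the forest has a rich branch, remove a minimal rich
branch and mark its root. At most $k$ vertices get marked; add them to $Q$ to
form $B$. A component $T$ of $G-B$ is either a proper branch of a removed branch
or a component of the final forest, and so it is not rich. Also, a marked vertex
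has at most one neighbour in $T$, because $G-Q$ has no cycle.
\end{proofof}

\section{Proof of the main theorem, Theorem~\ref{thm.main}}\label{sec.main}

We find a coloured branch which cannot occur in a graph in $\cd^k$, and then
count these graphs one tree at a time.
\medskip

\begin{proofof}{Theorem~\ref{thm.main}}
Joining $k$ fixed vertices arbitrarily to a tree on the other $n-k$ vertices
shows that
\begin{equation}\label{eqn.lower}
  |(\apex^k\cf)_n|\;\geq\;2^{k(n-k)}(n-k)^{n-k-2}\;=\;(2^ke+o(1))^n\,n!.
\end{equation}
So it is enough to prove that $|\cd^k_n|=O(z^{-n}n!)$ for some $z>1/(2^ke)$.

Let $G\in\cd^k_n$, take $B$ as in Lemma~\ref{lem.blocker}, and put $r=|B|$.
Since $k<r\leq f(k)+k$, we may treat each value of $r$ separately. For each
component $T$ of $G-B$, choose a root, and choose a $k$-set $S=S(T)\subseteq B$
such that every vertex of $B\setminus S$ has at most one neighbour in $T$.
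Colour each vertex of $T$ with its set of neighbours in $S$. This makes $T$ a
$2^k$-coloured tree.

Let $P_S$ consist of a root with $r$ children, each having one child, with all
$2r+1$ vertices coloured $S$. A {\em leg} of $P_S$ is a child of the root
together with its own child. We claim that $T$ is $P_S$-free. Suppose that it
has a branch $P_S$. At most $r-k$ edges join $T$ to $B\setminus S$, so some $k$
legs meet none of these edges. In $G-S$ these legs are pendant paths, and so they
meet no cycle of $G-S$. Matching them with the vertices of $S$ gives $k$ disjoint
triangles. But $G-S$ does contain a cycle, as $G\notin\apex^k\cf$, and we have
found $k+1$ disjoint cycles in $G$. This contradiction proves the claim.

Thus, given $B$, a component on $m$ given vertices and its edges to $B$ are
determined by:
\begin{description}
\item{(i)} the set $S$ \quad ($\binom rk$ choices);
\item{(ii)} a $P_S$-free $2^k$-coloured tree \quad ($y_m$ choices, say, the same
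  number for each $S$);
\item{(iii)} the neighbour in this tree, if any, of each vertex of
  $B\setminus S$ \quad ($(m+1)^{r-k}$ choices).
\end{description}
Let
\[
  A(z)=\binom rk\sum_{m\geq 1}(m+1)^{r-k}\,y_m\,\frac{z^m}{m!}.
\]
To specify $G$ we choose $B$, the graph on $B$, and a set of such components on
the other $n-r$ vertices. By the exponential formula, for any fixed $z>0$ with
$A(z)<\infty$, the number of ways to do this is at most
\begin{equation}\label{eqn.count}
  \binom nr\,2^{\binom r2}\,(n-r)!\;z^{-(n-r)}e^{A(z)}\;=\;O(z^{-n}n!).
\end{equation}
A polynomial factor in the coefficients does not alter a radius of convergence,
so Lemma~\ref{lem.trees} shows that $A(z)<\infty$ for some $z>1/(2^ke)$.
\end{proofof}

\section{The difference class: proof of Theorem~\ref{thm.rate}}\label{sec.rate}

To find the exact rate we describe the trees in step (ii) more closely. Fix a
$k$-set $S$ and an element $s\in S$, and use the subsets of $S$ as colours.
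A coloured tree is {\em $s$-thin} if $s$ belongs to the colour of at most one
vertex. An {\em $s$-chain} consists of a possibly empty oriented path with
arbitrarily coloured vertices, its {\em spine}, and a set of $s$-thin trees, each
joined by an edge from its root to one vertex of the spine. Write the egf of the
$s$-chains as $H(z)=\sum_m h_mz^m$, and put $\sigma=1/(2^{k-1}\gamma)$.

\begin{lemma}\label{lem.chains}
We have $h_m^{1/m}\to 1/\sigma$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Put $w=2^{k-1}z$, and let $R=R(w)=\sum_{m\geq1}m^{m-1}w^m/m!$ be the egf of
uncoloured rooted trees. It satisfies $R=we^R$ and increases from $0$ to $1$ on
$[0,1/e]$, and $wR'=R/(1-R)$ for $0\leq w<1/e$. The $s$-thin trees have egf
$R+wR'$. Hence a spine vertex together with its thin trees has egf
\[
  U(z)=2w\,e^{R+wR'}=2R\,e^{R/(1-R)},
\]
and $H=\sum_{j\geq 0}U^j$. When $z=\sigma$ we have $w=xe^{-x}$ and $R=x$, so
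$U(\sigma)=1$ by~(\ref{eqn.gamma}). Thus $H$ has radius of convergence $\sigma$.
Concatenating chains shows that $h_{a+b}\geq h_ah_b>0$, so by Fekete's lemma on
supermultiplicative sequences $h_m^{1/m}$ has a limit, which must be $1/\sigma$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.rate}}
For the upper bound, take $G$, $B$, $r$, $T$ and $S$ as in
Section~\ref{sec.main}. Call a branch of $T$ {\em clean} if it has no edge to
$B\setminus S$. A clean branch has at most one edge to the rest of $G-S$, so it
meets no cycle of $G-S$. For $s\in S$, let $\cm_s$ be the family of branches which
are minimal subject to being clean and containing at least two neighbours of $s$.
Any two branches are nested or disjoint, so the members of $\cm_s$ are disjoint.

We claim that $|\cm_s|<k$ for some $s\in S$. If not, pick a smallest branch in the
union of the $k$ families, say from $\cm_s$, and assign it to $s$. Any member of
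another family which meets this branch contains it, so each family has at most one
such member. Discard these members, and continue in the same way with the other
$k-1$ families. We obtain disjoint branches, one for each vertex of $S$, and thus
$k$ disjoint cycles. Together with a cycle of $G-S$ they give a contradiction.

Fix $s$ with $|\cm_s|<k$. Consider the root of $T$, the vertices of $T$ with a
neighbour in $B\setminus S$, and the roots of the members of $\cm_s$. There are at
most $1+(r-k)+(k-1)=r$ of these vertices; let $K$ be the subtree formed by them
and their ancestors. Each component of $T-V(K)$ is a clean branch containing no
member of $\cm_s$, and so is $s$-thin. At most $r$ vertices of $K$ have no child
in $K$, so we can split $K$ into at most $r$ paths by deleting at most $r-1$
edges. Deleting the same edges splits $T$ into at most $r$ $s$-chains.

Now $T$ is determined by $s$, these chains, the deleted edges and the root. Hence
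in step (ii) we may replace $y_m$ by
\[
  k\,m^{2r}\,m!\,[z^m]H(z)^r,
\]
where $[z^m]$ extracts the coefficient of $z^m$. By Lemma~\ref{lem.chains} the
resulting series $A(z)$ converges for $0<z<\sigma$, and so~(\ref{eqn.count}) gives
$|\cd^k_n|=O(z^{-n}n!)$ for every such $z$.

For the lower bound we add vertices to graphs like the generalised wheels
of~\cite{km11}. Let $m=n-3k-2\geq 1$. Among the vertices $m+1,\ldots,n$, fix a
$k$-set $S$, a vertex $s\in S$, and an oriented path $L$ on the remaining $2k+2$
vertices. Given an $s$-chain on $\{1,\ldots,m\}$, form a graph $G$ by joining each
vertex of the chain to the members of its colour, each vertex of $L$ to all of
$S$, and the first and last vertices of $L$ to the first and last vertices of the
spine respectively. Then $G-S$ has exactly one cycle $Z$, made of $L$ and the
spine, and so the chain can be recovered from $G$.

In $G-(S\setminus\{s\})$ every cycle other than $Z$ passes through $s$, and also
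meets $Z$ since the attached trees are $s$-thin. So this graph has no two disjoint
cycles, and $G\in\ex(k+1)C$. The set $S$ is not a blocker. Any other set of at
most $k$ vertices misses a vertex of $S$ and both ends of one of $k+1$ disjoint
edges of $L$, and so misses a triangle. Thus $G\in\cd^k$, and
Lemma~\ref{lem.chains} gives
\[
  |\cd^k_n|\;\geq\;m!\,h_m\;=\;(1/\sigma+o(1))^n\,n!.
\]
Hence $\cd^k$ has growth constant $1/\sigma=2^{k-1}\gamma$.

Finally, every forest on $n-k$ vertices arises by deleting a fixed vertex from a
tree on $n-k+1$ vertices, so
$|(\apex^k\cf)_n|\leq\binom nk2^{kn}(n-k+1)^{n-k-1}$. With~(\ref{eqn.lower}) this
shows that $\apex^k\cf$ has growth constant $2^ke$, and the estimate for the ratio
follows.
\end{proofof}

\section{Concluding remarks}\label{sec.concl}

Of the Erd\H{o}s-P\'osa theorem we used only that $f(k)$ is finite. Throughout,
$k$ has been fixed, as it is in the main theorem of~\cite{km11}; we have not
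pursued the remark made there that $k$ may grow slowly with $n$.

Theorem~\ref{thm.rate} determines $|\cd^k_n|$ only up to a factor $e^{o(n)}$. The
construction for the lower bound suggests a finer question. Is it true that almost
every graph in $\cd^k_n$ has $k-1$ vertices whose deletion leaves a graph in
$\cd^1$?

\end{document}
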